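\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\res{{\mathbf{k}}}
\def\fa{{\mathfrak{a}}}
\def\cA{{\mathcal{A}}}
\def\cB{{\mathcal{B}}}
\def\cD{{\mathcal{D}}}
\def\cH{{\mathcal{H}}}
\def\cW{{\mathcal{W}}}
\def\ann{\operatorname{Ann}}
\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\def\Tor{\operatorname{Tor}}
\def\Hilb{\operatorname{Hilb}}

\begin{document}
\title[Completing finite $G$-admissible sets]{Completing finite $G$-admissible sets to one-dimensional Gorenstein $\res$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
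\subjclass[2020]{Primary 13H10; Secondary 13B40, 13D10, 14C05}

\begin{abstract}
Elias and Rossi described the inverse system of a one-dimensional Gorenstein $\res$-algebra by an infinite $G$-admissible sequence $H_1,H_2,\dots$ of divided power polynomials, and asked when a finite $G$-admissible set can be completed. Their criterion involves unknown power series. We replace it by finite criteria and determine their size. In the graded case every admissible set of length $\deg H_1+1$ can be completed, and this length is optimal. In the local case no length is enough, but a set of length $t$ can be completed once it can be prolonged to a length $L(e,t)$, where $e=\dim_\res\langle H_1\rangle$. Over an algebraically closed field of characteristic zero, the least such length satisfies $2^{\kappa_1\sqrt e}\,t\le L(e,t)\le 2^{\kappa_2e^9}t$ for $t\ge2$ and large $e$. The upper bound comes from a singly exponential form of Greenberg's approximation theorem. The lower bound comes from Murphy's law, up to retraction, for the Gorenstein locus of the Hilbert scheme of points.
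\end{abstract}

\maketitle

\section{Introduction}

Beyond codimension three, where the theorem of Buchsbaum and Eisenbud \cite{BE} applies, few general methods produce Gorenstein rings. One of them is Macaulay's correspondence, which obtains every Artinian Gorenstein quotient of a power series ring $R$ from a single divided power polynomial. Elias and Rossi \cite{ER17} carried it over to positive dimension; see \cite{MT} for level algebras and \cite{ER23} for sets of points. In dimension one the single polynomial becomes an infinite sequence $H_1,H_2,\dots$, which is \emph{$G$-admissible} with respect to a linear form $z$.

In \cite[Questions 2.7 and 2.8]{ER21} they ask when a finite $G$-admissible set $\cH=\{H_1,\dots,H_t\}$ can be completed to an infinite one, and how far it determines the resulting ring. Their main result \cite[Theorems 3.1 and 3.4]{ER21} assumes $t>e=\dim_\res\langle H_1\rangle$. Let $h_1,\dots,h_p$ be the elements of order less than $t$ in a minimal standard basis of $\ann(H_t)$. Then $\cH$ can be completed if and only if $\ann(H_t)=(h_1,\dots,h_p,z^t)$ and there are power series $\alpha_i$ such that $z$ is regular modulo $(h_1+\alpha_1z^t,\dots,h_p+\alpha_pz^t)$. The $\alpha_i$ range over an infinite-dimensional space, so this is not a finite test. In the graded case, with $r=\deg H_1$, a set of length $r+2$ determines its completion if there is one, and existence is proved only for $\dim R=2$ \cite[Proposition 2.11 and Corollary 2.15]{ER21}.

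The purpose of this paper is to remove the unknown series and to find out how many polynomials are really needed. In the graded case no condition is left. In any codimension, every admissible set of length $r+1$ can be completed (Theorem \ref{graded}). For every $r\ge2$ and every codimension at least four, length $r$ is not enough (Example \ref{sharp}).

In the local case the same example gives admissible sets of every length $t\ge2$, with $e=6$, that cannot be completed. So a finite test has to look ahead. Let $L(e,t)$ be the least $N$ such that an admissible set of length $t$ can be completed whenever it can be prolonged to length $N$. Greenberg's theorem \cite{Gr} shows that $L(e,t)$ is finite. Our main result, Theorem \ref{main}, is that
\[
2^{\kappa_1\sqrt e}\;t\ \le\ L(e,t)\ \le\ 2^{\kappa_2e^9}\,t\qquad(t\ge2,\ e\gg0)
\]
with absolute constants $\kappa_1,\kappa_2>0$. The lower bound holds over every field, and the upper bound over algebraically closed fields of characteristic zero. Thus the growth is linear in $t$ and exponential in a power of $e$; we do not determine that power. For reduced curves the situation is much better. If an invariant $s$, computed from $\cH$ by linear algebra, is less than $t$, then prolonging to length $t+s$ suffices, and in characteristic zero $\cH$ determines the ring up to isomorphism (Theorem \ref{reduced}).

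Each of the two bounds rests on a result of wider scope. Theorem \ref{greenberg} bounds the constant in Greenberg's theorem by a single exponential in the number of variables. The best earlier bound that we know, due to Rond \cite{Ro}, is doubly exponential. Theorem \ref{universal} embeds the lifting problem of any polynomial system over $\mathbb Z$ into the completion problem, at quadratic cost. It follows that the Gorenstein locus of the Hilbert scheme of points satisfies Murphy's law up to retraction. For the whole Hilbert scheme this is a theorem of Jelisiejew \cite{Je}. For the Gorenstein locus the closest result we know is its non-reducedness, proved by Oszer \cite{Os}.

\section{Admissible sets and liftings}

Let $\res$ be a field and $R=\res[\![x_1,\dots,x_c,z]\!]$; in the graded case $R$ is the polynomial ring. The divided power ring $\Gamma$ in the dual variables is an $R$-module under contraction $\circ$. We identify $F\in\Gamma$ with the linear form $f\mapsto(f\circ F)(0)$ on $R$. The submodule generated by $F$ is $\langle F\rangle\cong R/\ann(F)$. Put $V=V_\infty=\res[\![z]\!]$ and $V_t=V/(z^t)$.

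\begin{definition}[\cite{ER17,ER21}]
A finite or infinite sequence $\cH=\{H_1,H_2,\dots\}$ in $\Gamma$ with $H_1\ne0$ is \emph{$G$-admissible} if
\begin{enumerate}
\item $z\circ H_1=0$ and $z\circ H_{l+1}=H_l$,
\item $\ann(H_l)\circ H_{l+1}=\langle H_1\rangle$,
\end{enumerate}
whenever $H_{l+1}$ is defined. A \emph{prolongation} of $\cH$ is an admissible sequence beginning with $\cH$. A \emph{completion} is a prolongation of infinite length.
\end{definition}

By \cite{ER17}, an infinite admissible sequence defines an ideal $I=\bigcap_l\ann(H_l)$ such that $R/I$ is one-dimensional and Gorenstein, $z$ is regular on $R/I$, and $\ann(H_l)=I+(z^l)$. Every such ideal arises in this way. We write
\[
A_l=R/\ann(H_l),\qquad B=A_1,\qquad e=\dim_\res B.
\]

Let $\Lambda'\to\Lambda$ be a surjection of local rings. A \emph{lift} of a finite free $\Lambda$-algebra is a finite free $\Lambda'$-algebra that reduces to it. Lifts of commutative or graded algebras are required to be commutative or graded. The existence of a unit is automatic. Indeed, if $u_0$ lifts the unit, then multiplication by $u_0$ on either side is bijective, and the solutions of $u_0u=u_0$ and $u'u_0=u_0$ are a left and a right unit.

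The next statement is a form of Macaulay duality over a base, for which see \cite{KK}.

\begin{proposition}\label{dict}
Let $\cH=\{H_1,\dots,H_t\}$ satisfy condition $(1)$, with $H_1\neq0$.
\begin{enumerate}
\item[(i)] $\cH$ is admissible if and only if $\dim_\res\langle H_t\rangle=te$, if and only if $A_t$ is free over $V_t$. In this case $A_l=A_t/z^lA_t$ for $l\le t$.
\item[(ii)] Let $\cH$ be admissible and $t\le N\le\infty$. Then $\cH$ has a prolongation of length $N$ if and only if $A_t$ lifts to $V_N$.
\item[(iii)] Every finite free commutative $V_t$-algebra whose fibre is local Gorenstein with residue field $\res$ is the algebra $A_t$ of an admissible set, for suitable $c$.
\end{enumerate}
The same holds for homogeneous sets and standard graded algebras.
\end{proposition}

\begin{proof}
$(i)$ The surjection $z\colon\langle H_{l+1}\rangle\to\langle H_l\rangle$ has kernel $\ann(H_l)\circ H_{l+1}$, which contains $\langle H_1\rangle$. Hence $\dim\langle H_t\rangle\ge te$, with equality exactly when (2) holds. A finite $V_t$-module $M$ is free if and only if $\dim M=t\dim z^{t-1}M$, and $z^{t-1}\circ\langle H_t\rangle=\langle H_1\rangle$. If $A_t$ is free, then $\ann(H_l)=\ann(H_t):z^{t-l}=\ann(H_t)+(z^l)$.

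$(ii)$ Necessity follows from $(i)$, passing to the limit if $N=\infty$. Conversely, let $A$ be a lift. Lifting the images of the $x_i$ gives a surjection $R\to A$. There is a unique $V_t$-linear map $A_t\to V_t$ whose coefficient of $z^{t-1}$ is $H_t$. Lift it to a $V_N$-linear map $\varphi\colon A\to V_N$, and let $H_l$ be the coefficient of $z^{l-1}$ in $\varphi$. This extends $\cH$ and satisfies (1). The pairing $\varphi(ab)$ is perfect, because it is perfect modulo $z$. Hence $R/\ann(H_l)=A/z^lA$, and $(i)$ applies.

$(iii)$ Use the same construction, with $\varphi$ lifting a linear form that does not vanish on the socle of the fibre. In the graded case all choices can be made homogeneous.
\end{proof}

\begin{remark}\label{three}
If $B$ has embedding dimension at most three, every admissible set can be completed. This is the well known unobstructedness in codimension three. By \cite{BE}, $A_t$ is the quotient of $V_t[\![x_1,x_2,x_3]\!]$ by the submaximal Pfaffians of an alternating matrix, and any alternating lift of the matrix defines a lift of $A_t$ to $V$.
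\end{remark}

\begin{remark}
Part (iv) of \cite[Theorem 3.1]{ER21} would allow one to take all $\alpha_i=0$ when $z$ is superficial. However, it does not hold for every choice of standard basis. Let $I=(x_1x_2,x_1x_3,x_2x_3,x_1^2-x_2^2,x_1^2-x_3^2)$ and $t>5$. Replacing $x_1x_2$ by $x_1x_2+z^t$ gives the elements of order less than $t$ of a minimal standard basis of $I+(z^t)$. They generate an ideal containing $x_3z^t$ but not $x_3$. We do not use that statement.
\end{remark}

\section{The graded case}

Put $S=\res[x_1,\dots,x_c]$ and write $B=S/\fa$. Let $f_1,\dots,f_m$ be minimal homogeneous generators of $\fa$. Their first Koszul homology $\mathcal K$ is the module of syzygies modulo the Koszul syzygies. The following lemma is due to Gulliksen; we recall the argument from the proof of \cite[Proposition 1.4.9]{GL}.

\begin{lemma}\label{gull}
There is no homogeneous surjection $\theta\colon\mathcal K\to B$.
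\end{lemma}

\begin{proof}
Suppose $\theta(\rho)=1$. Build a Tate resolution $X$ of $B$ over $S$ from the Koszul complex, with one of the variables $T$ of homological degree two satisfying $dT=\rho$. Define a divided power derivation $j$ of homological degree $-2$ by sending each variable $T'$ of degree two to a lift of $\theta(dT')$. Since $\theta$ is well defined on $\mathcal K$ and $X$ is acyclic, $j$ extends over the remaining variables so as to commute with $d$. The coefficients of $\rho$ lie in the maximal ideal, so $T^{(n)}$ is a cycle in $X\otimes\res$. It is not a boundary, because $j^n(T^{(n)})=1$. Thus $\Tor^S_{2n}(B,\res)\ne0$ for all $n$, which is impossible.
\end{proof}

\begin{theorem}\label{graded}
Let $\cH=\{H_1,\dots,H_t\}$ be a homogeneous $G$-admissible set. Let $r=\deg H_1$, and let $h$ be the embedding dimension of $B$.
\begin{enumerate}
\item[(i)] If $t\ge r+1$, then $\cH$ has a homogeneous completion.
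\item[(ii)] If $t\ge r+1$ and $h\ge2$, the ideal of any homogeneous completion is generated by the forms of degree at most $r$ in $\ann(H_t)$.
\item[(iii)] If $t\ge r$ and $h\ge3$, at most one ideal arises from a homogeneous completion.
\end{enumerate}
\end{theorem}

\begin{proof}
Splitting off the linear forms of $\fa$ does not change $\mathcal K$. Over the remaining $h$ variables, the Betti numbers of $B$ satisfy $\beta_{i,j}=\beta_{h-i,\,r+h-j}$ and vanish for $j>r+i$. Also $\beta_{i,i}=0$ for $i\ge1$. Hence $\deg f_i\le r$ if $h\ge2$, and $\mathcal K$ is generated in degrees at most $r+1$ if $h\ge3$. If $h\le2$, then $\fa$ is a complete intersection and $\mathcal K=0$.

$(i)$ Since $A_t$ is flat over $V_t$, we have $\ann(H_t)=(F_1,\dots,F_m,z^t)$ for forms $F_i\equiv f_i$ modulo $z$. Moreover, every homogeneous syzygy $\rho$ of the $f_i$ has a homogeneous lift $\tilde\rho$ with $\sum\tilde\rho_iF_i=z^tG$. Let $\theta(\rho)$ be the class of $G$ in $B$. It does not depend on the lift: if $z$ divides $\tilde\rho$, then $z^{t-1}G\in\ann(H_t)$, so $G\in\ann(H_1)$. Koszul syzygies lift exactly, so we obtain a map $\theta\colon\mathcal K\to B$ of degree $-t$.

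Let $\rho$ represent a minimal generator of $\mathcal K$. Then $\deg G=\deg\rho-t\le0$, so $G$ is a constant, and $G=0$ by Lemma \ref{gull}. Thus all syzygies lift exactly, and $z$ is regular modulo $(F_1,\dots,F_m)$. We conclude by Proposition \ref{dict}.

$(ii)$ The ideal of a completion is generated in the degrees of the $f_i$, and it agrees with $\ann(H_t)$ in degrees less than $t$.

$(iii)$ Two graded lifts of $A_r$ to $V_{r+1}$, as quotients of $R$, differ by a homomorphism $\phi\colon\fa\to B$ of degree $-r$. If $\phi\neq0$, it is surjective, because $\deg f_i\le r$. Then $S/\ker\phi$ has Hilbert function $2$ in degree $r$ and $h$ in degree $r+1$. As $r\ge2$, Macaulay's growth bound gives $h\le2$. So $\phi=0$, and $(ii)$ applies.
\end{proof}

\begin{remark}
For $h\ge2$, the theorem identifies the graded one-dimensional Gorenstein quotients of $R$ of regularity $r$, on which $z$ is regular, with single forms. These are the forms $H\ne0$ of degree $2r$, up to scalars, with
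\[
z^{r+1}\circ H=0\qquad\text{and}\qquad\dim_\res\langle H\rangle=(r+1)\dim_\res\langle z^r\circ H\rangle,
\]
and with $z^r\circ H$ depending essentially on $h$ variables.
\end{remark}

\begin{example}\label{sharp}
Let $c\ge4$, $r\ge2$ and $t\ge2$. We construct an admissible set of length $t$ with $H_1=X_1^r+\dots+X_c^r$ that has no prolongation of length $t+1$. It is homogeneous when $t=r$. So the bound in Theorem \ref{graded}(i) is optimal. Taking $r=2$ and $c=4$ shows that in the local case no length is sufficient, already for $e=6$.

Put $q_{12}=(x_1-z)x_2$, and $q_{ij}=x_ix_j$ for the other pairs $i<j$. The ring $T=V[x_1,\dots,x_c]/(q_{ij})$ is free over $V$, with basis $1$ and the powers $x_i^a$. Put
\[
p=x_1^{r-1}+z^{t-1},\qquad\eta_2=x_1p-x_2^r,\qquad\eta_j=(x_1-z)p-x_j^r\quad(3\le j\le c).
\]
Modulo $z$ we have $\bar\eta_j=x_1^r-x_j^r$, and $T/(z,\eta_2,\dots,\eta_c)=R/\ann(H_1)$. The relations among the $\bar\eta_j$ in $T/zT$ are generated by $x_l\bar\eta_j=0$ for $l\ne1,j$ and by $x_1(\bar\eta_2-\bar\eta_j)=0$. Indeed, these reduce any combination to the form $\sum_ju_j(x_j)\bar\eta_j+x_1u(x_1)\bar\eta_2$, which vanishes only if $u$ and all $u_j$ do. For distinct $j,l\ge3$ we have in $T$
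\[
x_l\eta_2=0,\qquad x_2\eta_j=0,\qquad(x_1-z)\eta_2-x_1\eta_j=0,\qquad x_l\eta_j=-z^tx_l.
\]
So all relations lift modulo $z^t$. Hence $A_t=T/(z^t,\eta_2,\dots,\eta_c)$ is free over $V_t$ and comes from an admissible set.

Suppose that $A_t$ has a lift $A'$ to $V_{t+1}$, and lift the $x_i$ to $A'$. The values of $q_{ij}$ and $\eta_3$ lie in $z^tA'\cong B$; write $\eta_3=z^ta$ with $a\in B$. With $p'=(x_1-z)x_1^{r-2}+z^{t-1}$ we have the polynomial identities
\[
x_2\eta_3=p\,q_{12}-x_3^{r-1}q_{23},\qquad x_4\eta_3+z^tx_4=p'q_{14}-x_3^{r-1}q_{34}.
\]
Since $p\equiv p'\equiv x_1^{r-1}$ modulo $z$, both $x_2a$ and $x_4(a+1)$ lie in $(x_1,x_3)B$. One of $a$ and $a+1$ is a unit, and $B$ has embedding dimension $c$. This is a contradiction.

The bound in Theorem \ref{graded}(iii) is also optimal. For $c\ge3$ and $\lambda\in\res$, the relations above lift exactly for the ideals $(x_ix_j,\ x_1^r+\lambda z^{r-1}x_1-x_j^r)$. These ideals are distinct and agree modulo $z^{r-1}$.
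\end{example}

\section{The local case}

\begin{definition}
Let $L(e,t)$ be the least $N\ge t$ with the following property. In any number of variables, every admissible set of length $t$ with $\dim_\res\langle H_1\rangle\le e$ that has a prolongation of length $N$ has a completion.
\end{definition}

By Proposition \ref{dict}, the existence of a prolongation of finite length $N$ amounts to the solvability over $\res$ of finitely many quadratic equations. The unknowns are the coefficients of the structure constants of $A_N$.

\begin{theorem}\label{main}
There are absolute constants $\kappa_1,\kappa_2,e_0>0$ such that the following hold.
\begin{enumerate}
\item[(i)] For every $\res$ and $e$ there is $\beta$ with $L(e,t)\le\beta t$ for all $t\geq 1$.
\item[(ii)] If $\res$ is algebraically closed of characteristic zero, then $L(e,t)\le2^{\kappa_2e^9}t$.
\item[(iii)] For every $\res$, all $e\ge e_0$ and all $t\ge2$, we have $L(e,t)\ge2^{\kappa_1\sqrt e}\,t$.
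\end{enumerate}
\end{theorem}

Part (iii) is proved in Section 5. For the other parts we recall Greenberg's theorem \cite{Gr}: for each system of polynomial equations over $\res$ there is $\beta$ such that every solution modulo $z^{\beta t}$ agrees modulo $z^t$ with a solution in $V$. We need the following quantitative form. Its last step is a local version of the known link between monodromy and rational points; see \cite{AC,DL,Ni}.

\begin{theorem}\label{greenberg}
There is an absolute integer $\kappa$ with the following property. Let $f=(f_1,\dots,f_m)$ be complex polynomials in $n$ variables of degree at most $d$, where $d\ge2$. Put $N=d^{\kappa n^3}$. If $t\ge1$ and $x\in\mathbb C[\![z]\!]^n$ satisfies $f(x)\equiv0$ modulo $z^{Nt}$, then there is $\bar x\in\mathbb C[\![z]\!]^n$ with $f(\bar x)=0$ and $\bar x\equiv x$ modulo $z^t$.
\end{theorem}

\begin{proof}
We may assume that $x=x(z)$ is polynomial. Regard $g=\sum|f_i|^2$ as a real polynomial on $\mathbb R^{2n}$, and let $X=g^{-1}(0)$. Write $\mathbb B(y,\rho)$ for the closed ball. Cohomology has rational coefficients.

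\smallskip\noindent\emph{Step 1: conic balls.}
For $y\in X$ and $\rho>0$, call $(y,\rho)$ \emph{conic} if the following holds. For every $\delta>0$ there is $\eta>0$ such that $\nabla g(w)$ and $w-y$ are linearly independent over $\mathbb R$ whenever $\delta\le|w-y|\le\rho$ and $0<g(w)\le\eta$.

For each $y\in X$, the pair $(y,\rho)$ is conic for all small $\rho$. Indeed, the critical values with $g>0$ of the map $w\mapsto(g(w),|w-y|^2)$ form a semialgebraic subset of $\mathbb R^2$ of dimension at most one, by Sard's theorem. Its closure therefore meets the line $g=0$ in a finite set. It suffices that this set contain no point $(0,v)$ with $0<v\le\rho^2$.

If $(y,\rho)$ is conic, then $X\cap\mathbb B(y,\rho')$ has the cohomology of a point for $0<\rho'\le\rho$. To see this, choose $\delta<\rho'$ so small that $X\cap\mathbb B(y,\delta)$ is a cone. For small $\eta>0$, the set $\{g\le\eta\}$ is a manifold with boundary in the shell $\delta\le|w-y|\le\rho'$. The function $|w-y|$ has no critical point on it or on its boundary. So $\{g\le\eta\}\cap\mathbb B(y,\rho')$ deformation retracts onto $\{g\le\eta\}\cap\mathbb B(y,\delta)$. Now let $\eta\to0$ and use the continuity of \v Cech cohomology.

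\smallskip\noindent\emph{Step 2: a uniform estimate.}
Let $\Omega$ be the set of pairs $(\sigma,\varepsilon)$ of positive reals such that
\begin{quote}
for every $u\in\mathbb B(x(0),1)$ with $g(u)\le\varepsilon$ there is a conic pair $(y,\rho)$ with $\rho\le\sigma$ and $|u-y|<\rho^3$.
\end{quote}
For fixed $\sigma$, the open balls with centre $y$ and radius $\rho^3$ occurring here cover $X$. By compactness, $\varepsilon(\sigma)=\sup\{\varepsilon\le1:(\sigma,\varepsilon)\in\Omega\}$ is positive.

The set $\Omega$ is defined by a formula with quantifiers $\forall u\,\exists(y,\rho)\,\forall\delta\,\exists\eta\,\forall w$ and a bounded number of polynomials of degree $O(d)$. Eliminating a fixed number of quantifier blocks, of sizes $k_1,\dots,k_\omega$, produces polynomials of degree $d^{O(k_1\cdots k_\omega)}$ \cite[Theorem 14.16]{BPR}. So $\Omega$ is described by polynomials of degree at most $D=d^{O(n^3)}$. For small $\sigma$, either $\varepsilon(\sigma)=1$ or $(\sigma,\varepsilon(\sigma))$ is a zero of a fixed nonzero polynomial of degree at most $D$. In both cases $\varepsilon(\sigma)$ is at least a positive constant times $\sigma^D$. Choose $\kappa$ so that $N>D$. Then $(\sigma,\sigma^N)\in\Omega$ for all small $\sigma$.

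\smallskip\noindent\emph{Step 3: an acyclic Milnor fibre.}
For small real $z>0$ we have $g(x(z))=O(z^{2Nt})$, so $g(x(z))\le(z^t)^N$. By Step 2 and semialgebraic choice, there are conic pairs $(y(z),\rho(z))$, semialgebraic in $z$, with $\rho(z)\le z^t$ and $|x(z)-y(z)|<\rho(z)^3$. The function $\rho(z)$ is asymptotic to a positive multiple of $z^\theta$ for some $\theta\ge t$. The integer $a=\lfloor\theta\rfloor+1$ satisfies $\theta<a<3\theta$. Hence, for each fixed $\epsilon>0$ and all small $z>0$,
\begin{equation}\label{sandwich}
y(z)\in X\cap\mathbb B(x(z),\epsilon z^a)\ \subset\ X\cap\mathbb B(y(z),2\epsilon z^a)\ \subset\ X\cap\mathbb B(x(z),3\epsilon z^a),
\end{equation}
and the middle set has the cohomology of a point by Step 1.

Consider the complex variety $\mathcal X=\{(z,w)\in\mathbb C\times\mathbb C^n:f(x(z)+z^aw)=0\}$. For $0<z\ll\epsilon\ll1$, both outer sets in \eqref{sandwich} are Milnor fibres of the function $z$ on $\mathcal X$ at the origin, so their inclusion induces an isomorphism in cohomology. Therefore the Milnor fibre has the cohomology of a point, and its monodromy has Lefschetz number $1$.

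\smallskip\noindent\emph{Step 4: a section.}
We claim that there is a holomorphic germ $w(z)$ with $w(0)=0$ and $(z,w(z))\in\mathcal X$. Then $\bar x=x+z^aw$ proves the theorem.

Suppose there is none. For a proper morphism of varieties $\pi\colon Z\to\mathcal X$, let $\lambda(Z)$ be the Lefschetz number of the monodromy on $H^*(\pi^{-1}(0),\psi_{z\circ\pi}\mathbb Q_Z)$, where $\psi$ denotes nearby cycles \cite[\S4.2]{Di}. We show that $\lambda(Z)=0$ by induction on $\dim Z$.

Let $\tilde Z\to Z$ be a resolution of singularities. It is an isomorphism outside closed subsets $\tilde Z_1\to Z_1$ of smaller dimension. Nearby cycles commute with proper direct images, so $\lambda(Z)-\lambda(Z_1)=\lambda(\tilde Z)-\lambda(\tilde Z_1)$. We may thus assume that $Z$ is smooth and connected. If $z\circ\pi$ is constant, then $\lambda(Z)=0$. Otherwise $\lambda(Z)$ is the integral over $\pi^{-1}(0)$, with respect to Euler characteristic, of the local Lefschetz numbers of $z\circ\pi$. Every point of $\pi^{-1}(0)$ is critical for $z\circ\pi$, since a local section through it would project to a germ $w(z)$. By A'Campo's theorem \cite{AC}, the local Lefschetz number at a critical point of a function on a smooth space is zero. So $\lambda(Z)=0$. For $Z=\mathcal X$ this contradicts Step 3.
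\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, (i) and (ii)]
The commutative associative multiplications on a free module of rank $e$ are the solutions of a system of equations over $\mathbb Z$, of degree at most two, in $e^3$ unknowns. By Proposition \ref{dict}, a prolongation of length $N$ gives a solution modulo $z^N$. An exact solution that agrees with it modulo $z^t$ gives a completion. So (i) follows from Greenberg's theorem, and (ii) for $\res=\mathbb C$ follows from Theorem \ref{greenberg}.

Put $N=2^{\kappa e^9}$. For each $N'$, the assertion that every solution modulo $z^{Nt}$ agrees modulo $z^t$ with a solution modulo $z^{N'}$ is a first-order sentence about fields. It holds in $\mathbb C$, hence in every algebraically closed field of characteristic zero. Taking $N'=\beta t$, with $\beta$ Greenberg's constant over $\res$, proves (ii).
\end{proof}

We turn to reduced curves, over an arbitrary field. Let $\varphi\colon A_t\to V_t$ be the linear form in the proof of Proposition \ref{dict}, and let $\{b_i\}$, $\{b_i^*\}$ be dual bases for the pairing $\varphi(ab)$. Put
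\[
\Delta=\sum_ib_ib_i^*\in A_t,\qquad s(\cH)=\min\{s:z^s\in\Delta A_t\}\le t.
\]
The trace of multiplication by $a$ is $\varphi(\Delta a)$, so $\Delta$ generates the different. The next proof is a Hensel argument based on Higman's averaging. Part (iii) for $t>2s$ is essentially Higman's theorem on isomorphisms of orders \cite{Hi}.

\begin{theorem}\label{reduced}
Let $\cH$ be an admissible set of length $t$ with $s=s(\cH)<t$.
\begin{enumerate}
\item[(i)] $\cH$ has a completion if and only if it has a prolongation of length $t+s$.
\item[(ii)] Every completion defines a reduced ring.
\item[(iii)] If $\operatorname{char}\res=0$ or $t>2s$, all completions define isomorphic $V$-algebras.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\omega$ be a $V_{s+1}$-multilinear Hochschild $n$-cocycle of $A_{s+1}$ with values in $A_{s+1}$, where $n\ge1$. Put $\psi(a_1,\dots,a_{n-1})=\sum_ib_i\,\omega(b_i^*,a_1,\dots,a_{n-1})$. The identity $\sum ab_i\otimes b_i^*=\sum b_i\otimes b_i^*a$ gives $\delta\psi=\Delta\omega$. Hence
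\begin{equation}\label{kill}
z^s\omega\ \text{ is a coboundary for every such }\omega.
\end{equation}

$(i)$ Lift the multiplication of $A_{t+s}$ to a bilinear product $\mu$ on $M=V^e$. Suppose its associator is $z^N\omega$ with $N\ge t+s$. The associator of any product satisfies the cocycle identity, so $\omega$ is a $3$-cocycle of $A_{s+1}$. By \eqref{kill} there is $\psi$ with $\delta\psi\equiv z^s\omega$ modulo $z^{s+1}$. Since $2(N-s)\ge N+1$, the product $\mu+z^{N-s}\psi$ is associative modulo $z^{N+1}$. It agrees with $\mu$ modulo $z^t$, so in particular it still reduces to $A_{s+1}$. Iterating, we obtain an associative product on $M$ that lifts $A_t$.

This product is commutative. Suppose all commutators lie in $z^mM$, with $m\ge t$. For $a\in M$, the derivation $z^{-m}[a,-]$ induces a derivation of $A_{s+1}$. It is killed by $z^s$, by \eqref{kill} and the commutativity of $A_{s+1}$. So all commutators lie in $z^{m+1}M$, and by induction they vanish.

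$(ii)$ In the algebra $A$ of a completion we have $z^s\in\Delta A+z^{s+1}A$, so $z^s\in\Delta A$. Thus the trace form of $A[z^{-1}]$ is nondegenerate, and $A$ is reduced.

$(iii)$ Let $\mu$ and $\mu'=\mu+z^N\psi$ be associative products on $M$ lifting $A_t$, with $N\ge t$. Then $\psi$ is a $2$-cocycle of $A_{s+1}$. By \eqref{kill} there is $\xi\in z^{N-s}\operatorname{End}(M)$ with $\xi\cdot\mu\equiv z^N\psi$ modulo $z^{N+1}$, where
\[
(\xi\cdot\nu)(a,b)=\nu(\xi a,b)+\nu(a,\xi b)-\xi\nu(a,b).
\]
In characteristic zero, the automorphism $\exp\xi$ of $M$ transforms $\mu$ into $\mu+\xi\cdot\mu+\frac12\xi\cdot(\xi\cdot\mu)+\cdots$. This equals $\mu'$ modulo $z^{N+1}$, because $z$ divides $\xi$. If $t>2s$, the automorphism $1+\xi$ has the same effect. The product of the successive automorphisms converges to an isomorphism.
\end{proof}

\begin{remark}
In characteristic zero, $\Delta$ is invertible in $A[z^{-1}]$ for every reduced one-dimensional Gorenstein $A=R/I$ on which $z$ is regular. So $s<t$ for large $t$, and both the existence and the isomorphism class of $A$ are certified by the single polynomial $H_{2s+1}$. The condition $t>s$ cannot be weakened in (iii): the curve $x^2=z^s$ has invariant $s$ and agrees with $x^2=0$ modulo $z^s$.
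\end{remark}

\section{Universality of the completion problem}

In this section $\res$ is any field. The letters $\Lambda,\Lambda'$ denote complete Noetherian local $\res$-algebras with residue field $\res$, and $\Lambda'\to\Lambda$ is a surjection with kernel $J$. Algebras and modules over them are finite free.

Every affine scheme $Y$ of finite type over $\mathbb Z$ can be defined, in variables $u_1,\dots,u_n$, by $m$ equations of the form
\begin{equation}\label{system}
a+b=d\qquad\text{or}\qquad ab=d,\qquad\text{with }a,b,d\in\mathcal U=\{0,1,u_1,\dots,u_n\}.
\end{equation}

\begin{theorem}\label{universal}
Let $Y$ be defined by \eqref{system}. To each $\gamma\in Y(\Lambda)$ one can attach a commutative $\Lambda$-algebra $\cB(\gamma)$ of rank $O((n+m)^2)$, compatibly with base change, so that:
\begin{enumerate}
\item[(i)] its fibre over $\res$ is local and Gorenstein, with residue field $\res$;
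\item[(ii)] $\cB(\gamma)$ lifts to $\Lambda'$ if and only if $\gamma$ lifts to $Y(\Lambda')$.
\end{enumerate}
The implied constant is absolute.
\end{theorem}

We first construct a device that forces lifts to respect a grading. The use of vanishing negative tangents for this purpose comes from \cite{IE,Je}; see \cite{Os} for abstract deformations. Recall that $T^1(C,U)$ is the space of symmetric Hochschild $2$-cocycles $C\times C\to U$ modulo coboundaries. For a quotient $C$ of a polynomial ring by an ideal $\mathfrak q$, it is $\Hom(\mathfrak q,U)$ modulo derivations.

We start from the algebra with Hilbert function $(1,4,3)$ used in \cite{CEVV}:
\[
E'=\res[x_1,x_2,y_1,y_2]/\mathfrak q,\qquad\mathfrak q=(x_1,x_2)^2+(y_1,y_2)^2+(Q),\qquad Q=x_1y_1+x_2y_2.
\]
Its socle is $E'_2$. So its dual $\omega'$, graded in degrees $0,1,2$, is generated by three elements of degree zero. Put
\[
E=(E')^{\otimes5},\qquad P=(\omega')^{\otimes5}(-2).
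\]
Then $E$ lives in degrees $0,\dots,10$. The module $P$ is the dual of $E$ up to shift. It is generated in degree $2$, and its top component is $P_{12}=\res$.

\begin{lemma}\label{EP}
For $U=E$ and $U=P$, the spaces $T^1(E,U)$, $\Hom_E(P,U)$, $\Ext^1_E(P,U)$ and $\Hom_E(P\otimes_EP,U)$ vanish in negative degrees.
\end{lemma}

\begin{proof}
We first check that $T^1(E',E')_{<0}=0$. Let $\phi\colon\mathfrak q\to E'$ have negative degree. We use the relations
\[
x_1(x_2x_j)=x_2(x_1x_j),\qquad x_iQ=y_1(x_ix_1)+y_2(x_ix_2),
\]
and those obtained by exchanging $x$ and $y$. They give $\phi=0$ at once if the degree is at most $-2$. In degree $-1$, subtract a derivation so that $\phi(Q)=0$. Write $\phi(x_ix_j)=a_{ij}+b_{ij}$, with $a_{ij}$ linear in $x$ and $b_{ij}$ linear in $y$. The second relation gives $\sum_ja_{ij}y_j=c_iQ$ for scalars $c_i$, so $a_{ij}=c_ix_j$. The first gives $x_1b_{2j}-x_2b_{1j}=d_jQ$, so $b_{2j}=d_jy_1$ and $b_{1j}=-d_jy_2$. Since $a_{12}=a_{21}$ and $b_{12}=b_{21}$, all $c_i$ and $d_j$ vanish. In the same way $\phi(y_iy_j)=0$.

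The K\"unneth formula now gives $T^1(E,E)_{<0}=0$. Also $T^1(E,P)_{<0}=0$, because $E$ is defined by quadrics and $P$ starts in degree $2$. Next, $\Hom_E(P,P)=E$ and $\Ext^1_E(P,P)=0$, because $P$ is the dual of $E$.

The space $\Hom(\omega',E')$ lives in degrees at least $1$, since a nonzero map of degree zero would be an isomorphism. The space $\Ext^1(\omega',E')$ lives in degrees at least $-2$, since the first syzygy module of $\omega'$ lives in degrees at most $2$. By the K\"unneth formula, $\Hom_E(P,E)$ lives in degrees at least $5-2=3$, and $\Ext^1_E(P,E)$ in degrees at least $4-2-2=0$. Finally, $\Hom_E(P\otimes_EP,U)=\Hom_E(P,\Hom_E(P,U))$. This lives in degrees at least $3$ for $U=P$, and at least $1$ for $U=E$.
\end{proof}

For a commutative $\Lambda$-algebra $\cA$ and an $\cA$-module $\cW$, consider the trivial extension
\[
\Theta(\cA,\cW)=(\cA\otimes_\res E)\ltimes(\cW\otimes_\res P).
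\]
If $\cA$ and $\cW$ are graded by $\mathbb Z^q$, where $q\geq 0$, then so is $\Theta(\cA,\cW)$, with $E$ and $P$ placed in degree zero.

\begin{proposition}\label{theta}
If $\Theta(\cA,\cW)$ lifts to $\Lambda'$ as a $\mathbb Z^q$-graded algebra, then the pair $(\cA,\cW)$ lifts as a $\mathbb Z^q$-graded algebra and module.
\end{proposition}

\begin{proof}
Call the grading induced by $E$ and $P$ the \emph{weight}. The components of $\Theta(\cA,\cW)$ of weight $0$ and $12$ are $\cA$ and $\cW$. Let $A$ and $W$ be the fibres over $\res$, and put $C=A\otimes E$, $M=W\otimes P$ and $G=C\ltimes M$.

We claim that $T^1(G,G)$ vanishes in negative weights. The $C$-module $G$ is the sum of two modules of the form $U_0\otimes U$, where $U_0$ is an $A$-module of weight zero and $U\in\{E,P\}$. We have
\begin{align*}
T^1(C,U_0\otimes U)&=\bigl(T^1(A,U_0)\otimes U\bigr)\oplus\bigl(U_0\otimes T^1(E,U)\bigr),\\
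\Ext^1_C(M,U_0\otimes U)&=\textstyle\bigoplus_{i+j=1}\Ext^i_A(W,U_0)\otimes\Ext^j_E(P,U),\\
\Hom_C(M\otimes_CM,U_0\otimes U)&=\Hom_A(W\otimes_AW,U_0)\otimes\Hom_E(P\otimes_EP,U).
\end{align*}
By Lemma \ref{EP}, all three vanish in negative weights. Take a symmetric cocycle of $G$ of negative weight. By the first vanishing, we may subtract a coboundary so that it is zero on $C\times C$. By the second, we may then make it zero on $C\times M$. What remains is a $C$-bilinear map $M\times M\to G$, which is zero by the third. This proves the claim.

Now let $\Theta'$ be a lift. Choose a basis of $\Theta(\cA,\cW)$ that is homogeneous for both gradings, and lift it to a $\mathbb Z^q$-homogeneous basis of $\Theta'$. The product of $\Theta'$ then decomposes by weight as $\mu=\sum_i\mu_i$, with $\mu_i\equiv0$ modulo $J$ for $i\ne0$.

Put $J_l=\mathfrak m_{\Lambda'}^lJ$, and suppose that $\mu_{<0}\equiv0$ modulo $J_l$. The part of negative weight of the associativity equation says that $\mu_{<0}$ is a symmetric cocycle of $G$ with coefficients in $J_l/J_{l+1}$. By the claim it is the coboundary of a cochain, which we may take of $\mathbb Z^q$-degree zero. So a $\mathbb Z^q$-homogeneous change of basis, trivial modulo $J_l$, makes $\mu_{<0}\equiv0$ modulo $J_{l+1}$. In the limit $\mu_{<0}=0$. Then $\mu_0$ is itself associative and commutative, and the components of weight $0$ and $12$, with the product $\mu_0$, lift $\cA$ and $\cW$.
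\end{proof}

\begin{proof}[Proof of Theorem \ref{universal}]
We pass from $\gamma$ to $\cB(\gamma)$ in four steps, each compatible with base change. So if $\gamma$ lifts, then $\cB(\gamma)$ lifts. We check at each step that a lift of the new object yields a lift of the previous one.

\smallskip\noindent\emph{Step 1: a plane configuration.}
This is von Staudt's construction, as in Mn\"ev's universality theorem \cite{LV}. We use labelled points and lines in $\mathbb P^2_\Lambda$, evaluating the symbols in $\mathcal U$ at $\gamma$. Objects with different labels are allowed to coincide.

The lines are the line at infinity and $[x=a]$, $[y=a]$, $[x+y=a]$, $[y=ax]$ for $a\in\mathcal U$. The points at infinity are $(1:0:0)$, $(0:1:0)$ and $(1:-1:0)$. The affine points are those named in the following list of prescribed incidences.
\begin{itemize}
\item The three points at infinity lie on the line at infinity. They also lie, respectively, on all the lines $[y=a]$, $[x=a]$ and $[x+y=a]$.
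\item Each affine point $(a,b)$ in this list lies on $[x=a]$ and on $[y=b]$.
\item For $a\in\mathcal U$, we have $(a,a)\in[y=1x]$, $(a,0)\in[x+y=a]$, and $(0,0),(1,a)\in[y=ax]$. Also $(0,1)\in[x+y=1]$.
\item For each equation $a+b=d$, we have $(a,b)\in[x+y=d]$. For each equation $ab=d$, we have $(b,d)\in[y=ax]$.
\end{itemize}
There are $O(n+m)$ points and lines.

Suppose they are lifted to $\Lambda'$ with these incidences. After a projectivity that is trivial modulo $J$, the four points $(1:0:0)$, $(0:1:0)$, $(0,0)$, $(1,1)$ are the standard ones. Then $[x=a]$ and $[y=a]$ have equations $x=a'$ and $y=a''$, with $0'=0''=0$ and $1'=1''=1$. The line $[y=1x]$ is the diagonal, so $a'=a''$. The line $[x+y=1]$ and the line at infinity are standard, hence so is their intersection $(1:-1:0)$. The remaining lines are therefore $x+y=a'$ and $y=a'x$. The last item of the list says that $(u_i')$ is a point of $Y(\Lambda')$ lifting $\gamma$.

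\smallskip\noindent\emph{Step 2: an associative algebra.}
Let $v_p\in\Lambda^3$ and $\lambda_\ell\in(\Lambda^3)^*$ be the coordinates of the points $p$ and the lines $\ell$. Define a $\Lambda$-linear category whose objects are arranged in four layers: an object $o$, the points $p$, an object $*$, and the lines $\ell$. Every endomorphism ring is $\Lambda$. The other nonzero Hom modules are $\Hom(o,*)=\Lambda^3$ and the rank one modules
\[
\Hom(o,p),\quad\Hom(p,*),\quad\Hom(*,\ell),\quad\Hom(o,\ell),\quad\Hom(p,\ell),
\]
except that $\Hom(p,\ell)=0$ when the incidence $p\in\ell$ is prescribed. In terms of generators, the composition $o\to p\to*$ is $v_p$, and the composition $o\to*\to\ell$ is given by $\lambda_\ell$. The composition $p\to*\to\ell$ is the generator, or zero for a prescribed incidence. The composition $o\to p\to\ell$ is $\lambda_\ell(v_p)$. These rules are associative. Let $\cD$ be the direct sum of all Hom modules, an associative algebra with orthogonal idempotents $e_a$ indexed by the objects.

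In a lift $\cD'$ of $\cD$, the idempotents lift to a complete orthogonal family. The modules $e_b\cD'e_a$ are free of the same ranks as before. Lifting their bases gives lifts $v_p'$ and $\lambda'_\ell$. For a prescribed incidence we have $e_\ell\cD'e_p=0$, so associativity gives $\lambda'_\ell(v'_p)=0$. Thus the configuration lifts.

\smallskip\noindent\emph{Step 3: a $\mathbb Z^3$-graded commutative algebra.}
Define $\cA=\bigoplus_{\alpha\subset\{1,2,3\}}\cA_\alpha$, graded by $\{0,1\}^3$, as follows. Put $\cA_\emptyset=\Lambda$ and $\cA_\alpha=\cD$ for $\alpha\ne\emptyset,13$. Let $\cA_{13}$ be the quotient $\bigoplus\cD e_b\otimes e_a\cD$ of $\cD\otimes\cD$, where the sum is over the pairs with $e_b\cD e_a\ne0$. Products $\cA_\alpha\cA_{\alpha'}$ vanish if $\alpha$ meets $\alpha'$. For $d_i\in\cA_i$ we set $d_1\cdot d_3=d_1\otimes d_3$ and $(d_1\otimes d_3)\cdot d_2=d_1d_2d_3$. The other products are those of $\cD$, with the factors written in increasing order of their indices. This makes $\cA$ a commutative associative algebra. A chain of composable morphisms involves at most one point and one line, so $\cA$ has rank $O((n+m)^2)$.

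Let $\cA'$ be a graded lift, and let $\epsilon_i\in\cA'_i$ lift $1\in\cD$. For $\alpha\ne\emptyset,13$, multiplication by $\prod_{i\notin\alpha}\epsilon_i$ is an isomorphism $\cA'_\alpha\to\cA'_{123}$. Write $a\mapsto a_\alpha$ for its inverse, and define $a*b=a_1b_{23}$ on $\cA'_{123}$. Then $a*b=a_1\epsilon_2b_3=a_{12}b_3$. Multiplying by $\epsilon_3$ and by $\epsilon_1$ shows that $a_1b_2=(a*b)_{12}$ and $a_2b_3=(a*b)_{23}$. Hence $(a*b)*d=a_1b_2d_3=a*(b*d)$, and $(\cA'_{123},*)$ lifts $\cD$.

\smallskip\noindent\emph{Step 4: a Gorenstein algebra.}
Splitting by the first coordinate of the degree, write $\cA=\cA^0\ltimes\cA^1$. The algebra $\Theta(\cA^0,\cA^1)$ is graded by $\{0,1\}^2$. By Proposition \ref{theta}, a graded lift of it yields a graded lift of $\cA$. Repeating this twice more, we reach an algebra $\mathcal C$, with local fibre and residue field $\res$, any lift of which yields a graded lift of $\cA$. Finally put
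\[
\cB(\gamma)=\Theta\bigl(\mathcal C,\Hom_\Lambda(\mathcal C,\Lambda)\bigr).
\]
This is the trivial extension of $\mathcal C\otimes E$ by its dual, so its fibre is local and Gorenstein. By Proposition \ref{theta}, a lift of it yields a lift of $\mathcal C$. Its rank is $2\cdot8^{20}$ times the rank of $\cA$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
Let $Y$ be defined by $u_i^2=u_{i+1}$ for $i<n$ and by $u_n^2=0$. It is the scheme $u_1^{2^n}=0$. Put $N=2^n(t-1)$, and let $\gamma\in Y(V_N)$ be given by $u_1=z^{t-1}$. By Proposition \ref{dict}(iii), $\cB(\gamma)$ is the algebra of an admissible set of length $N$ with $\dim_\res\langle H_1\rangle=O(n^2)$.

The only point of $Y(V)$ is zero, so the reduction of $\gamma$ modulo $z^t$ does not lift to $V$. By Theorem \ref{universal} and Proposition \ref{dict}(ii), the first $t$ members of the set have no completion. Hence $L(e,t)>2^{n-1}t$ as soon as $e$ exceeds an absolute constant times $n^2$.
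\end{proof}

\begin{corollary}
Let $Y$ be a scheme of finite type over $\mathbb Z$ and $y\in Y(\res)$. Then the complete local ring $\Lambda$ of $Y_\res$ at $y$ is a retract of the complete local ring of some $\Hilb^e(\mathbb A^c_\res)$ at a point representing a local Gorenstein algebra.
\end{corollary}

\begin{proof}
We may assume that $Y$ is given by \eqref{system}. Let $\gamma\in Y(\Lambda)$ be the tautological point. Choose generators of the $\Lambda$-algebra $\cB(\gamma)$, and include among them generators of the maximal ideal of $\Lambda$. This defines a map to $\Lambda$ from the complete local ring $\Lambda'$ of a Hilbert scheme at the fibre of $\cB(\gamma)$. The map is surjective: each generator of the maximal ideal is the image of the coefficient of $1$ in the corresponding coordinate function, written in a monomial basis of the universal family. The universal family lifts $\cB(\gamma)$, so $\gamma$ lifts to $\Lambda'$. This lift is a section $\Lambda\to\Lambda'$.
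\end{proof}

\begin{remark}
Unlike in \cite{Je}, the embedding dimension in our construction is not bounded. We do not know whether the lower bound in Theorem \ref{main}(iii) persists in a fixed codimension. We also do not know whether the upper bound in Theorem \ref{main}(ii) holds over other fields.
\end{remark}

\end{document}
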